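\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathbb{I}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Lat}[1]{\mathsf{L}(\I^{#1})}
\newcommand{\Pm}{\mathsf{P}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\set}[1]{\{\,#1\,\}}

\begin{document}

\title{The continuous weak order in infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gouveia and Santocanale proved that the increasing continuous paths joining
opposite corners of a $d$-dimensional cube form a lattice, the continuous weak
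order, into which the multinomial lattices of dimension $d$ embed.

We prove that the paths still form a complete lattice when the $d$ axes are
replaced by an arbitrary probability measure $\nu$ on the unit interval. For
Lebesgue measure, the paths are the permutons. The lattice of permutons
contains all the others, and its order is the limit of the weak orders of the
symmetric groups.

We then determine which of these lattices are universal. If $\nu$ is not
concentrated on a scattered set, then every countable lattice embeds into the
lattice of paths; otherwise, even the diamond $\mathsf{M}_3$ does not. The main
step is to embed every countable lattice into the weak order on the linear
orderings of the rationals.
\end{abstract}

\maketitle

\section{Introduction}

Ordered by inclusion of their sets of inversions, the permutations of $n$
letters form a lattice, called the weak order or the permutohedron
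\cite{GR,YO}. The same is true of the words on $d$ letters with prescribed
multiplicities, which form the multinomial lattices \cite{BB}. Such a word
describes a staircase in a $d$-dimensional box. Gouveia and Santocanale
\cite{GS} passed from staircases to curves. Their main theorem states that,
for each finite $d\geq 2$, the images of the increasing continuous paths from
$\vec 0$ to $\vec 1$ in the cube $\I^d=[0,1]^d$ form a lattice $\Lat{d}$, and
that the permutohedra and the multinomial lattices of dimension $d$ embed into
$\Lat{d}$.

In that theorem the steps of a path become continuous, while the alphabet
remains finite. We ask here whether the alphabet can become continuous too,
and which lattices can then be embedded. Let $\nu$ be a Borel probability
measure on $\I$, to be thought of as the set of axes. The \emph{cube} $\I^\nu$
consists of the Borel functions $\I\to\I$ modulo $\nu$-null sets, with the
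pointwise order and the metric of $L^1(\nu)$. A \emph{path} is the image of an
increasing continuous map $\I\to\I^\nu$ joining the constant $0$ to the
constant $1$. For Lebesgue measure $\lambda$, paths correspond bijectively to
\emph{permutons}, the probability measures on $\I^2$ with uniform marginals
\cite{HKMRS}. Call $\nu$ \emph{scattered} if it is concentrated on a countable
set containing no order-isomorphic copy of $\Q$. Our main result is the
following.

\begin{theorem*}
Let $\nu$ be a Borel probability measure on $\I$.
\begin{enumerate}
\item The paths in $\I^\nu$ form a self-dual complete lattice $\Lat{\nu}$. If
$\nu$ consists of $d$ atoms, this lattice is $\Lat{d}$.
\item $\Lat{\nu}$ embeds into the lattice $\Lat{\lambda}$ of permutons, by a
map preserving all joins and all nonempty meets.
\item If $\nu$ is not scattered, in particular if $\nu=\lambda$, then every
countable lattice embeds into $\Lat{\nu}$. If $\nu$ is scattered, then the
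five-element diamond $\mathsf{M}_3$ does not embed into $\Lat{\nu}$.
\end{enumerate}
\end{theorem*}

Both halves of the theorem of \cite{GS} are thereby strengthened. The lattice
structure exists in every dimension, up to a continuum of axes, and a single
lattice of paths contains all the $\Lat{d}$ together with every countable
lattice. The last statement cannot be improved to a larger cardinality, since
the chain $\omega_1$ embeds into no $\Lat{\nu}$.

As in \cite{GS}, we obtain the lattice by proving that the closure of an open
object is open. The objects are now measurable relations rather than finite
tuples of functions, and an intermediate point counts in a composite only if
there is a set of positive measure of such points. The resulting order on
permutons is the one dictated by finite permutations:

\begin{theorem*}
Two permutons satisfy $\mu\leq\mu'$ if and only if they are the limits of
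sequences of permutations $\sigma_n,\sigma'_n\in S_n$ with
$\sigma_n\leq\sigma'_n$ in the weak order.
\end{theorem*}

Universality rests on a combinatorial statement, in which no measure appears.

\begin{theorem*}
Every countable lattice embeds into the lattice $\Pm(\Q)$ of linear orderings
of the rationals, ordered by inclusion of their sets of inversions.
\end{theorem*}

Let us relate these results to earlier work. The linear orderings of any chain
are known to form a complete lattice, see \cite[Proposition~7.2]{Sack}; for
the chain of integers, this lattice is semidistributive \cite{Barkley}. The
order that we consider on permutons is not new. Up to reversal and null sets,
it is the comparison of bivariate distributions by monotone regression
dependence, due to Yanagimoto and Okamoto \cite{YO}, see also \cite{CG}. To our
knowledge, it was not known to be a lattice. Recent work has extended to
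permutons the strong Bruhat order \cite{RT} and the Demazure product
\cite{Defant,PT}, and has found the permuton limit of a random interval of the
weak order \cite{EP}. The strong order behaves differently from the weak one,
as completing it requires the larger class of quasi-copulas \cite{NU}.

The closest results on embeddings are those of Santocanale and Wehrung. They
proved that some finite bounded lattice embeds into no finite permutohedron
\cite[Theorem~11.1]{SW13}, and that the finite permutohedra satisfy a common
nontrivial identity, whereas the extended permutohedra, built on arbitrary
posets, satisfy none \cite{SW18}. The last theorem above shows that one chain
already suffices to refute all nontrivial identities. The plan of its proof,
adding witnesses one at a time, goes back to the representations of lattices
by equivalence relations of Whitman \cite{Whitman} and J\'onsson
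\cite{Jonsson}. The difficulty specific to our setting is that each new point
must be compared with all the old ones, in all the orderings at once.

\bigskip

Section~\ref{sec:facts} collects some facts on measurable relations, from
which Section~\ref{sec:lattices} builds a lattice for each measured chain.
Section~\ref{sec:paths} identifies the paths in $\I^\nu$ with a sublattice of
such a lattice and compares the construction with that of \cite{GS}.
Section~\ref{sec:permutons} deals with permutons. The embedding into $\Pm(\Q)$
is constructed in Section~\ref{sec:extensions}, and
Section~\ref{sec:embeddings} concludes the proof of the main result.

\section{Elementary facts on measurable relations}
\label{sec:facts}

Increasing means weakly increasing, and an embedding is an injective lattice
homomorphism. Unless otherwise stated, $\I$ carries Lebesgue measure
$\lambda$. The \emph{quantile function} of a probability measure $\rho$ on
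$\I$ is $u\mapsto\min\set{t\in\I\mid\rho([0,t])\geq u}$; it is increasing and
sends $\lambda$ to $\rho$.

A \emph{measured chain} is a probability space $(\Omega,m)$ with a linear order
such that $\Delta:=\set{(a,b)\mid a<b}$ belongs to the product
$\sigma$-algebra. It is \emph{diffuse} if the diagonal of $\Omega^2$ is null.
A \emph{relation} is a measurable subset of $\Delta$. We identify relations
that differ by a null set. They then form a complete Boolean algebra, in which
the supremum of any family is the union of a countable subfamily: take a
countable subfamily whose union has the largest measure. We write $\bigcup$ for
this supremum.

For relations $S$ and $T$, put
\[
S\otimes T:=\set{(a,c)\mid m\set{b\mid (a,b)\in S,\ (b,c)\in T}>0}\,.
\]
By Tonelli's theorem, $S\otimes T$ is a relation, and changing $S$ or $T$ on a
null set changes it on a null set. The operation $\otimes$ distributes over
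countable unions. It is associative, because both bracketings of
$S\otimes T\otimes U$ consist of the pairs $(a,e)$ for which the set of $(b,c)$
with $(a,b)\in S$, $(b,c)\in T$, $(c,e)\in U$ has positive measure.

\begin{definition}
A relation $S$ is \emph{closed} if $S\otimes S\subseteq S$, \emph{open} if
$\Delta\setminus S$ is closed, and \emph{clopen} if it is both.
\end{definition}

By Tonelli's theorem again, $S$ is closed if and only if, for almost all
$a<b<c$,
\[
(a,b)\in S\ \text{ and }\ (b,c)\in S\quad\text{imply}\quad (a,c)\in S\,,
\]
and $S$ is open if and only if, for almost all $a<b<c$,
\[
(a,c)\in S\quad\text{implies}\quad (a,b)\in S\ \text{ or }\ (b,c)\in S\,.
\]
Unions of open relations are therefore open. The least closed relation
containing $S$ is its \emph{closure}
$\cl{S}:=\bigcup_{n\geq1}S^{n}$, where $S^n$ is the $n$-th power for $\otimes$.

\begin{example}
\label{ex:countable}
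Let $E$ be a nonempty chain, finite or countable, and give each point a
positive mass. There is no nonempty null set, so $\otimes$ is ordinary
composition. To a relation $S$ associate the tournament $\prec$ in which, for
$a<b$, we have $b\prec a$ if $(a,b)\in S$ and $a\prec b$ otherwise. Closedness
and openness forbid the two possible cycles on a triple $a<b<c$. Thus the
clopen relations are the sets of inversions of the linear orderings of $E$.
\end{example}

\begin{example}
For a Borel probability measure $\nu$ on $\I$, let $\Omega_\nu$ be
$\I\times\I$ with the measure $\nu\times\lambda$ and the lexicographic order.
This is a diffuse measured chain.
\end{example}

\section{Lattices from measured chains}
\label{sec:lattices}

We fix a measured chain $\Omega$ and let $\Pm(\Omega)$ be the set of its clopen
relations, ordered by inclusion. The next proposition is the measurable form of
the classical argument for permutations; compare \cite[\S5]{GS}.

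\begin{proposition}
\label{prop:open}
If $S$ is open, then so is $\cl{S}$.
\end{proposition}
\begin{proof}
Let $T:=\cl{S}$. We prove by induction on $n$ that, for almost all $a<b<c$ with
$(a,c)\in S^n$, we have $(a,b)\in T$ or $(b,c)\in T$. For $n=1$ this follows
from the openness of $S$.

For the inductive step, consider the quadruples $(a,b,c,e)$ with $a<b<c$,
$(a,e)\in S^n$ and $(e,c)\in S$. Each property used below concerns three of the
four coordinates, and so fails on a null subset of $\Omega^4$. If $b=e$, then
$(a,b)\in T$. If $b<e$, then by induction $(a,b)\in T$ or $(b,e)\in T$; in the
second case $(b,c)\in T$, since $T$ is closed. If $e<b$, then by openness
$(b,c)\in S$ or $(e,b)\in S$; in the second case $(a,b)\in T$. Hence the
quadruples under consideration with $(a,b)\notin T$ and $(b,c)\notin T$ form a
null set. Integrating over $e$ gives the statement for $S^{n+1}=S^n\otimes S$.
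\end{proof}

\begin{theorem}
\label{thm:lattice}
$\Pm(\Omega)$ is a complete lattice, in which
\begin{equation}
\label{eq:operations}
\bigvee_i S_i=\cl{\bigcup_i S_i}\,,\qquad
\bigwedge_i S_i=\Delta\setminus\cl{\bigcup_i(\Delta\setminus S_i)}\,.
\end{equation}
\end{theorem}
\begin{proof}
The union of the $S_i$ is open, so its closure is clopen by
Proposition~\ref{prop:open}. It lies in every closed relation containing all
the $S_i$. The formula for meets follows because complementation is an
order-reversing involution of $\Pm(\Omega)$.
\end{proof}

For a chain $E$ as in Example~\ref{ex:countable}, $\Pm(E)$ is the usual weak
order on the linear orderings of $E$, and does not depend on the masses.

\begin{lemma}
\label{lem:pullback}
Let $f:\Omega'\to\Omega$ be a measure-preserving map of measured chains such
that $f(a)\leq f(b)$ for almost all $a<b$. Then
\[
f^*S:=\set{(a,b)\in\Delta'\mid (f(a),f(b))\in S}
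\]
defines an embedding $\Pm(\Omega)\to\Pm(\Omega')$ that preserves all joins and
all nonempty meets.
\end{lemma}
\begin{proof}
Almost every pair with $f(a)<f(b)$ satisfies $a<b$, so $f^*S$ is the preimage
of $S$ under $f\times f$, up to a null set. As $f$ preserves the measure, $f^*$
is well defined and injective on relations, and commutes with unions and with
$\otimes$. Hence it commutes with closure.

Let $D:=\set{(a,b)\in\Delta'\mid f(a)=f(b)}$, so that
$\Delta'\setminus f^*S=D\cup f^*(\Delta\setminus S)$. If $T$ is closed, then
$D\cup f^*T$ is closed: the condition on a triple $a<b<c$ is immediate if
$(a,b)$ or $(b,c)$ is in $D$, and otherwise it follows from the closedness of
$T$. Therefore $f^*$ sends clopen relations to clopen relations, and
$\cl{D\cup f^*T}=D\cup f^*\cl{T}$ for every $T$. The lemma now follows from
\eqref{eq:operations}.
\end{proof}

In the diffuse case, measure-preserving maps play the role of permutations.
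For $\tau:\Omega\to\I$ measurable, let
$\Inv(\tau):=\set{(a,b)\in\Delta\mid\tau(a)>\tau(b)}$.

\begin{proposition}
\label{prop:rank}
Let $\Omega$ be diffuse. Then $\Inv$ is a bijection from the measure-preserving
maps $\Omega\to\I$, modulo null sets, onto $\Pm(\Omega)$. Its inverse sends $S$
to
\begin{equation}
\label{eq:rank}
\tau_S(a):=m\set{b>a\mid (a,b)\in S}+m\set{b<a\mid (b,a)\notin S}\,.
\end{equation}
\end{proposition}
\begin{proof}
Let $\tau$ preserve the measure. The relation $S:=\Inv(\tau)$ is clopen. The
level sets of $\tau$ are null, so
$\tau_S(a)=m\set{b\mid\tau(b)<\tau(a)}=\tau(a)$.

Conversely, let $S$ be clopen, and define the tournament $\prec$ as in
Example~\ref{ex:countable}. Then $\tau:=\tau_S$ is given by
$\tau(a)=m\set{b\mid b\prec a}$. Almost every triple consists of distinct
points and is linearly ordered by $\prec$. Hence, for almost all pairs with
$b\prec a$,
\begin{equation}
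\label{eq:gap}
\tau(a)-\tau(b)=m\set{c\mid b\prec c\prec a}\,.
\end{equation}
Let $A$ be a level set of $\tau$. The set of $(b,c,a)\in A^3$ with
$b\prec c\prec a$ is null by \eqref{eq:gap}, and has measure $m(A)^3/6$ by
symmetry. So $A$ is null, and the distribution function $F$ of $\tau$ is
continuous. By \eqref{eq:gap}, for almost all pairs, $b\prec a$ is now
equivalent to $\tau(b)<\tau(a)$. It follows that $\Inv(\tau)=S$ and that
$\tau=F\circ\tau$ almost everywhere. As $F$ is continuous, $F\circ\tau$ is
uniformly distributed.
\end{proof}

\section{Paths}
\label{sec:paths}

Fix a Borel probability measure $\nu$ on $\I$. The distance between two
comparable points of $\I^\nu$ is the difference of their integrals. Hence
integration maps a path isometrically onto $\I$, and each path has a unique
parametrization $(p_t)_{t\in\I}$ with $\int p_t\,d\nu=t$. Conversely, every
increasing family $(p_t)_{t\in\I}$ with $\int p_t\,d\nu=t$ parametrizes a path.

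\begin{definition}
A \emph{schedule} is a measure-preserving Borel map $\tau:\Omega_\nu\to\I$ such
that $u\mapsto\tau(x,u)$ is increasing for each $x$. Schedules that agree
almost everywhere are identified.
\end{definition}

One should read $\tau(x,u)$ as the time at which coordinate $x$ reaches level
$u$.

\begin{lemma}
\label{lem:schedules}
The following data are in bijection:
\begin{enumerate}
\item schedules $\tau$,
\item paths in $\I^\nu$, through $p_t(x)=\lambda\set{u\mid\tau(x,u)\leq t}$,
\item probability measures on $\I^2$ with marginals $\nu$ and $\lambda$,
through the law $\mu_\tau$ of the map $(x,u)\mapsto(x,\tau(x,u))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a schedule $\tau$, the family $(p_t)$ is increasing and
$\int p_t\,d\nu=t$. It determines $\tau$, since the sets $\{\tau\leq t\}$ and
$\{u\leq p_t(x)\}$ differ by a null set.

Given a path, choose Borel representatives of the $p_q$, for $q\in\I\cap\Q$,
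that increase with $q$ at every point and satisfy $p_1=1$. Put
$\tau(x,u):=\inf\set{q\mid u\leq p_q(x)}$. Then
\[
\{\tau<q\}\subseteq\{u\leq p_q(x)\}\subseteq\{\tau\leq q\}\,,
\]
and the middle set has measure $q$. So $\tau$ is a schedule. Its path agrees
with the given one at rational times, hence at all times by continuity.

Finally, $\tau(x,\cdot)$ agrees almost everywhere with the quantile function of
the conditional law of $\mu_\tau$ given $x$. By disintegration, each measure as
in (3) therefore comes from exactly one schedule.
\end{proof}

\begin{definition}
$\Lat{\nu}$ is the set of paths in $\I^\nu$, ordered by inclusion of the
relations $\Inv(\tau)$ of their schedules.
\end{definition}

By Proposition~\ref{prop:rank}, we can regard $\Lat{\nu}$ as a subset of
$\Pm(\Omega_\nu)$. To describe this subset, split $\Delta$ into the set $D$ of
pairs $((x,u),(x,v))$ with $u<v$ and the set $\Delta_0$ of pairs
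$((x,u),(y,v))$ with $x<y$. Call a relation \emph{monotone} if it has a
representative $S\subseteq\Delta_0$ such that, without exception,
\[
((x,u),(y,v))\in S,\quad u\leq u',\quad v'\leq v
\qquad\text{imply}\qquad ((x,u'),(y,v'))\in S\,.
\]

\begin{lemma}
A clopen relation belongs to $\Lat{\nu}$ if and only if it is monotone.
\end{lemma}
\begin{proof}
The inversions of a schedule clearly form a monotone relation. Conversely, for
a representative $S$ as above, formula \eqref{eq:rank} expresses $\tau_S(x,u)$
as the sum of $\nu(\{x\})\,u$ and of the measures of the sets
\[
\set{(y,v)\mid y>x,\ ((x,u),(y,v))\in S}\,,\qquad
\set{(y,v)\mid y<x,\ ((y,v),(x,u))\notin S}\,.
\]
All three terms increase with $u$, so $\tau_S$ is a schedule.
\end{proof}

\begin{theorem}
\label{thm:paths}
$\Lat{\nu}$ is closed under the joins and the nonempty meets of
$\Pm(\Omega_\nu)$. It is a self-dual complete lattice.
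\end{theorem}
\begin{proof}
Monotone relations are stable under countable unions. They are also stable
under $\otimes$, since raising $u$ and lowering $v$ can only enlarge the set of
intermediate points between $(x,u)$ and $(y,v)$. By \eqref{eq:operations},
$\Lat{\nu}$ is closed under joins, and so it is a complete lattice.

Call $T\subseteq\Delta_0$ \emph{antitone} if $\Delta_0\setminus T$ is monotone,
that is, if $T$ is stable under lowering $u$ and raising $v$. As before, the
closure of an antitone relation is antitone. Moreover, an antitone $T$
satisfies $D\otimes T\subseteq T$ and $T\otimes D\subseteq T$, while
$D\otimes D\subseteq D$. Hence $\cl{D\cup T}=D\cup\cl{T}$. Now the union of the
complements of a nonempty family of monotone relations is of the form $D\cup T$
with $T$ antitone. By \eqref{eq:operations}, the meet of a nonempty family in
$\Lat{\nu}$ is thus of the form $\Delta_0\setminus\cl{T}$, and is monotone.

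Finally, put $\tau^\star(x,u):=1-\tau(x,1-u)$. Up to a null set,
$\Inv(\tau^\star)$ is the image of $\Delta_0\setminus\Inv(\tau)$ under the
reflection $u\mapsto1-u$ of both points. So $\tau\mapsto\tau^\star$ is an
order-reversing involution of $\Lat{\nu}$.
\end{proof}

We now check that this construction extends the continuous weak order. In
\cite[\S9]{GS}, a path $C$ in $\I^d$ is encoded by the increasing,
left-continuous functions
\[
f^C_{i,j}(u):=\min\set{c_j\mid c\in C,\ c_i=u}\,,\qquad 1\leq i<j\leq d\,,
\]
which vanish at $0$. By definition, $C\leq C'$ in $\Lat{d}$ when
$f^C_{i,j}\leq f^{C'}_{i,j}$ for all $i<j$.

\begin{proposition}
\label{prop:finite}
If $\nu$ consists of $d$ atoms $x_1<\dots<x_d$, then $\Lat{\nu}=\Lat{d}$.
\end{proposition}
\begin{proof}
As an ordered topological space $\I^\nu$ is $\I^d$, so the paths are the same.
Let $(p_t)$ parametrize $C$. Each $t\mapsto p_t(x_i)$ is continuous, and the
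schedule of $C$ is $\tau(x_i,u)=\min\set{t\mid p_t(x_i)\geq u}$. Thus
$p_{\tau(x_i,u)}$ is the least point of $C$ whose $i$-th coordinate is $u$, and
\[
\tau(x_j,v)\leq\tau(x_i,u)\quad\text{if and only if}\quad
v\leq p_{\tau(x_i,u)}(x_j)=f^C_{i,j}(u)\,.
\]
Ties being null, the part of $\Inv(\tau)$ over $(x_i,x_j)$ is the region under
the graph of $f^C_{i,j}$. By left-continuity, inclusion of two such regions up
to a null set is equivalent to the pointwise inequality of the functions.
\end{proof}

\begin{example}
The embeddings of multinomial lattices of \cite{GS} can be recovered from
Lemma~\ref{lem:pullback}. With $\nu$ as above, cut $\{x_i\}\times\I$ into $n_i$
equal intervals, and let $f$ send a point to its interval, in the finite chain
$E$ of all these intervals. The multinomial lattice with multiplicities
$(n_1,\dots,n_d)$ is the principal ideal of $\Pm(E)$ formed by the orderings
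that invert no two intervals over the same $x_i$. The map $f^*$ sends these
orderings to monotone relations.
\end{example}

\section{Permutons}
\label{sec:permutons}

By Lemma~\ref{lem:schedules}, $\Lat{\lambda}$ is a lattice structure on the set
of permutons. We show first that it contains all the lattices of paths.

\begin{theorem}
\label{thm:universalcube}
For every $\nu$ there is an embedding $\Lat{\nu}\to\Lat{\lambda}$ that
preserves all joins and all nonempty meets.
\end{theorem}
\begin{proof}
Let $R$ be the quantile function of $\nu$. Define
$f:\Omega_\lambda\to\Omega_\nu$ by $f(s,v):=(x,u)$, where $x:=R(s)$ and
\[
u:=\frac{s-\nu([0,x))}{\nu(\{x\})}\quad\text{if $x$ is an atom of $\nu$,}
\qquad u:=v\quad\text{otherwise.}
\]
This map preserves the measure. If $s<s'$, then either $R(s)<R(s')$, or
$R(s)=R(s')$ is an atom; in both cases $f(s,v)<f(s',v')$. So
Lemma~\ref{lem:pullback} applies, and $f^*\Inv(\tau)=\Inv(\tau\circ f)$. If
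$\tau$ is a schedule, then so is $\tau\circ f$. We conclude by
Theorem~\ref{thm:paths}.
\end{proof}

Weak convergence makes the set of permutons a compact metrizable space. For
$\sigma\in S_n$, let $\mu_\sigma$ be the permuton whose schedule is
$(\sigma(i)-1+u)/n$ for $x\in[\frac{i-1}{n},\frac in)$. A sequence of
permutations $\sigma_n\in S_n$ \emph{converges} to $\mu$ if
$\mu_{\sigma_n}\to\mu$. We order $S_n$ by inclusion of the sets
$\set{(i,j)\mid i<j,\ \sigma(i)>\sigma(j)}$. Then $\sigma\leq\sigma'$ if and
only if $\mu_\sigma\leq\mu_{\sigma'}$.

\begin{proposition}
\label{prop:closed}
If $\mu_n\to\mu$, $\mu'_n\to\mu'$, and $\mu_n\leq\mu'_n$ for all $n$, then
$\mu\leq\mu'$.
\end{proposition}
\begin{proof}
Let $\tau_n,\tau'_n,\tau,\tau'$ be the schedules of these permutons, and let
$\gamma_n$ be the law on $\I^3$ of $(x,\tau_n(x,u),\tau'_n(x,u))$. Passing to a
subsequence, assume that $\gamma_n\to\gamma$. The set
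\[
O:=\set{((x_1,y_1,y'_1),(x_2,y_2,y'_2))\mid x_1<x_2,\ y_1>y_2,\ y'_1<y'_2}
\]
is open and is null for each $\gamma_n\times\gamma_n$. Hence it is null for
$\gamma\times\gamma$.

Let $\gamma_x$ be the conditional law of $(y,y')$ given $x$. For rationals
$q,q'$, put $\alpha(x):=\gamma_x\{y>q,\,y'<q'\}$ and
$\beta(x):=\gamma_x\{y<q,\,y'>q'\}$. Then
\[
\iint_{x_1<x_2}\alpha(x_1)\beta(x_2)\,dx_1\,dx_2\leq(\gamma\times\gamma)(O)=0\,.
\]
As $\lambda$ has no atoms, $\alpha\beta=0$ almost everywhere. This holds for
all $q,q'$, so the support of $\gamma_x$ is a chain of $\I^2$ for almost every
$x$. On a chain, the events $\{y\leq s\}$ and $\{y'\leq t\}$ are nested. The
joint distribution function of $\gamma_x$ is therefore the minimum of the
marginal ones, that is, $\gamma_x$ is the image of $\lambda$ under the pair of
quantile functions of its marginals. These marginals are the conditional laws
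of $\mu$ and $\mu'$. Thus $\gamma$ is the law of $(x,\tau(x,u),\tau'(x,u))$.
Ties being null, $(\gamma\times\gamma)(O)=0$ now says that
$\Inv(\tau)\subseteq\Inv(\tau')$.
\end{proof}

\begin{theorem}
\label{thm:limit}
Let $\mu,\mu'$ be permutons.
\begin{enumerate}
\item $\mu\leq\mu'$ if and only if there are $\sigma_n\leq\sigma'_n$ in $S_n$
converging to $\mu$ and $\mu'$.
\item There are $\sigma_n,\sigma'_n\in S_n$ converging to $\mu$ and $\mu'$ such
that $\sigma_n\vee\sigma'_n$ converges to $\mu\vee\mu'$ and
$\sigma_n\wedge\sigma'_n$ converges to $\mu\wedge\mu'$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use the sampling procedure of \cite{HKMRS}, with the same sample for all
permutons. Let $a_k=(x_k,u_k)$, $k\geq1$, be independent random points of
$\Omega_\lambda$. For a schedule $\tau$, let $\sigma_n(\tau)\in S_n$ record the
relative order of $\tau(a_1),\dots,\tau(a_n)$ when the points are listed by
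increasing $x_k$. Almost surely, the empirical measure of the points
$(x_k,\tau(a_k))$ tends to $\mu_\tau$. By the Glivenko--Cantelli theorem,
replacing their coordinates by normalized ranks moves them by $o(1)$,
uniformly. So $\sigma_n(\tau)$ converges to $\mu_\tau$ almost surely. Also, if
$\tau\leq\tau'$ in $\Lat{\lambda}$, then almost surely
$\sigma_n(\tau)\leq\sigma_n(\tau')$ for all $n$. Together with
Proposition~\ref{prop:closed}, this proves (1).

For (2), let $\tau,\tau'$ be the schedules of $\mu,\mu'$, and put
$\sigma_n:=\sigma_n(\tau)$, $\sigma'_n:=\sigma_n(\tau')$. Almost surely,
$\sigma_n\vee\sigma'_n\leq\sigma_n(\tau\vee\tau')$. By
Proposition~\ref{prop:closed}, every cluster point of
$\mu_{\sigma_n\vee\sigma'_n}$ is above $\mu$ and $\mu'$ and below
$\mu\vee\mu'$, so it equals $\mu\vee\mu'$. Compactness gives convergence. The
argument for meets is dual.
\end{proof}

\begin{remark}
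The sequences in (2) cannot be arbitrary. The permutations
$(1\,2)(3\,4)\cdots$ and $(2\,3)(4\,5)\cdots$ both converge to the least
permuton, yet their join is the greatest element of $S_n$.
\end{remark}

\section{Extensions of finite representations}
\label{sec:extensions}

In this section $L$ is a lattice and all chains are finite or countable. A
\emph{representation} of $L$ on a chain $E$ is an order-preserving map
$\varphi:L\to\Pm(E)$. We write $\prec_z$ for the linear ordering of $E$ whose
set of inversions is $\varphi(z)$. The words \emph{below} and \emph{above}
refer to $\prec_z$, and the word \emph{between} to the order $<$ of $E$. An
\emph{extension} of $\varphi$ is a representation $\varphi'$ on a chain
$E'\supseteq E$ such that each $\varphi'(z)$ restricts to $\varphi(z)$.

Every representation satisfies
$\varphi(x)\vee\varphi(y)\subseteq\varphi(x\vee y)$. Our aim is to show that,
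when $E$ is finite, any given pair of $\varphi(x\vee y)$ belongs to
$\varphi'(x)\vee\varphi'(y)$ for some finite extension $\varphi'$. We first
need a way to measure heights that varies monotonically with the ordering.

\begin{lemma}
\label{lem:heights}
Let $G$ be a finite chain, split into an initial segment $G_-$ and its
complement $G_+$. There are an integer $N\geq1$ and maps
$h_w:G\to\{1,\dots,N\}$, indexed by the linear orderings $w$ of $G$, such that
\begin{enumerate}
\item $g\prec_w g'$ implies $h_w(g)<h_w(g')$,
\item if $w\leq w'$ in the weak order, then $h_w\leq h_{w'}$ on $G_-$ and
$h_w\geq h_{w'}$ on $G_+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give the points of $G_-$ the weights $1,2,4,\dots$ from left to right, and the
points of $G_+$ the weights $1,2,4,\dots$ from right to left. Write $\omega$
for total weight. Then $\omega\set{e\mid e<g}=\omega(g)-1$ for $g\in G_-$, and
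$\omega\set{e\mid e>g}=\omega(g)-1$ for $g\in G_+$. Let $N:=\omega(G)+1$ and
\[
h_w(g):=\omega(g)+
\begin{cases}
\omega\set{e>g\mid e\prec_w g}\,, & g\in G_-\,,\\
\omega\set{e<g\mid e\prec_w g}\,, & g\in G_+\,.
\end{cases}
\]
As $w$ increases, the first set grows and the second shrinks, which proves (2).
Put $W(g):=\omega\set{e\mid e\prec_w g}$. In both cases, $h_w(g)$ is obtained
from $W(g)+\omega(g)$ by omitting points of total weight at most
$\omega(g)-1$. Hence $W(g)<h_w(g)\leq W(g)+\omega(g)$. If $g\prec_w g'$, then
$W(g)+\omega(g)\leq W(g')$, and (1) follows.
\end{proof}

We treat next the pairs of consecutive points. The idea is to climb from $a$ to
$b$ along a ladder that passes at most one old point at each rung.

\begin{lemma}
\label{lem:split}
Let $\varphi$ be a representation on a finite chain $E$, and let
$(a,b)\in\varphi(x\vee y)$, where $b$ is the successor of $a$ in $E$. There is
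an extension $\varphi'$, obtained by adding finitely many points between $a$
and $b$, such that $(a,b)\in\varphi'(x)\vee\varphi'(y)$.
\end{lemma}
\begin{proof}
Let $G_-:=\set{g\mid g<a}$, $G_+:=\set{g\mid g>b}$, and $G:=G_-\cup G_+$. Take
$N$ from Lemma~\ref{lem:heights}, and write $h_z$ for the height function of
the restriction of $\prec_z$ to $G$. The \emph{position} of a point
$c\notin G$ is the set $\theta$ of elements of $G$ below it. If
$a\leq c\leq b$, the elements of $G$ forming an inversion with $c$ are those of
\[
J(\theta):=(G_-\setminus\theta)\cup(G_+\cap\theta)\,.
\]
For $z\in L$ and $t=0,\dots,N$, put
\[
\theta^t_z:=\set{g\in G\mid g\prec_z a}\cup
\set{g\in G\mid g\prec_z b,\ h_z(g)\leq t}\,.
\]
These sets have the following properties.
\begin{itemize}
\item[(i)] They are initial segments of $(G,\prec_z)$, and $\theta^t_z$ is
obtained from $\theta^{t-1}_z$ by adding at most one element.
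\item[(ii)] $\theta^0_z$ is the position of $a$. If $a\prec_z b$, then
$\theta^N_z$ is the position of $b$. If $b\prec_z a$, then
$\theta^t_z=\theta^0_z$ for all $t$.
\item[(iii)] If $z\leq z'$, then $J(\theta^t_z)\subseteq J(\theta^t_{z'})$.
\end{itemize}
Property (i) follows from Lemma~\ref{lem:heights}(1), and (ii) is immediate.
For (iii), consider the three conditions $g\prec_z a$, $g\prec_z b$ and
$h_z(g)\leq t$. If $g\in G_+$, each of them persists from $z$ to $z'$; if
$g\in G_-$, each of their negations persists.

By (i), the sets $J(\theta^{t-1}_z)$ and $J(\theta^t_z)$ are nested. Let
$\eta^t_z$ be the one of $\theta^{t-1}_z,\theta^t_z$ that gives the smaller
set, so that
\begin{equation}
\label{eq:eta}
J(\eta^t_z)=J(\theta^{t-1}_z)\cap J(\theta^t_z)\,.
\end{equation}

Say that $z$ has type $\mathsf 1$ if $b\prec_z a$. Otherwise, say that $z$ has
type $\mathsf X$ if $x\leq z$, type $\mathsf Y$ if $y\leq z$, and type
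$\mathsf 0$ if neither holds. Each $z$ has exactly one type, because
$x\vee y\leq z$ implies $b\prec_z a$. Moreover,
\begin{equation}
\label{eq:types}
\text{if $z\leq z'$, then $z$ has type $\mathsf 0$, or $z'$ has type
$\mathsf 1$, or their types agree.}
\end{equation}

Insert new points so as to obtain a block
\[
B:=\{a=c_0<d_1<c_1<d_2<\dots<d_N<c_N=b\}\,.
\]
We extend $\prec_z$ as follows. The points $a,b$ keep their positions, and
$c_t$ receives the position $\theta^t_z$ for $0<t<N$. The ordering of $B$ and
the position of $d_t$ depend on the type of $z$:
\[
\begin{array}{c|l|c}
\text{type}&\text{ordering of $B$}&\text{position of $d_t$}\\\hline
\mathsf 0& c_0\prec d_1\prec c_1\prec d_2\prec\dots\prec d_N\prec c_N&\eta^t_z\\
\mathsf X& d_1\prec c_0\prec d_2\prec c_1\prec\dots\prec d_N\prec c_{N-1}\prec c_N&\theta^{t-1}_z\\
\mathsf Y& c_0\prec c_1\prec d_1\prec c_2\prec d_2\prec\dots\prec c_N\prec d_N&\theta^t_z\\
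\mathsf 1& c_N\prec d_N\prec\dots\prec c_1\prec d_1\prec c_0&\theta^{t-1}_z=\theta^t_z
\end{array}
\]
By (i) and (ii), in each row the positions increase along the ordering of $B$,
and $a,b$ keep their relative order. So we obtain a linear ordering of
$G\cup B$ extending $\prec_z$. Let $\varphi'(z)$ be its set of inversions.

Let us verify that $z\leq z'$ implies $\varphi'(z)\subseteq\varphi'(z')$. For
the pairs of old points there is nothing to prove. The inversions inside $B$
are: none in type $\mathsf 0$, the pairs $(c_{t-1},d_t)$ in type $\mathsf X$,
the pairs $(d_t,c_t)$ in type $\mathsf Y$, and all pairs in type $\mathsf 1$.
They persist by \eqref{eq:types}. The inversions of a new point $c_t$ with $G$
persist by (iii). There remain the inversions of $d_t$ with $G$, for which we
distinguish the cases of \eqref{eq:types}. If $z$ has type $\mathsf 0$, then by
\eqref{eq:eta} and (iii) they lie in both $J(\theta^{t-1}_{z'})$ and
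$J(\theta^t_{z'})$, and the position of $d_t$ for $z'$ is one of
$\theta^{t-1}_{z'},\theta^t_{z'}$. In the remaining cases, there is
$k\in\{t-1,t\}$ such that the positions of $d_t$ for $z$ and $z'$ are
$\theta^k_z$ and $\theta^k_{z'}$, and (iii) applies again.

Finally, $x$ has type $\mathsf X$ or $\mathsf 1$, and $y$ has type $\mathsf Y$
or $\mathsf 1$. So $(c_{t-1},d_t)\in\varphi'(x)$ and $(d_t,c_t)\in\varphi'(y)$
for all $t$. By transitivity, $(a,b)\in\varphi'(x)\vee\varphi'(y)$.
\end{proof}

To reduce the general case to the previous one, we jump over an intermediate
point by means of a pair that is inverted in all the orderings.

\begin{lemma}
\label{lem:cross}
Let $\varphi$ be a representation on a finite chain $E$, let
$(a,b)\in\varphi(z_0)$, and suppose that the successor $e$ of $a$ is different
from $b$. Insert a point $r$ immediately before $e$ and a point $s$ immediately
after $e$. There is an extension $\varphi'$ to $E\cup\{r,s\}$ such that
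$(r,s)\in\varphi'(z)$ for all $z$, and $(a,r),(s,b)\in\varphi'(z_0)$.
\end{lemma}
\begin{proof}
In each ordering $\prec_z$ we place $s$ immediately below $r$, and we insert
this block of two points according to one of the following rules.

\emph{Case $e\prec_{z_0}a$.} Put the block immediately below $a$ if
$e\prec_z a$, and immediately above $e$ otherwise. The four points $a<r<e<s$
are then ordered as $e\prec s\prec r\prec a$, or as $a\prec e\prec s\prec r$,
respectively. The inversions of the second ordering, $(r,e)$ and $(r,s)$, are
inversions of the first. Any other point lies above the block if and only if it
lies above both $a$ and $e$.

\emph{Case $a\prec_{z_0}e$.} Put the block immediately below the lower of $a$
and $e$. The four points are ordered as $s\prec r\prec e\prec a$ if
$e\prec_z a$, and as $s\prec r\prec a\prec e$ otherwise. Again, the inversions
of the second ordering are inversions of the first. Any other point lies above
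the block if and only if it lies above $a$ or above $e$.

In both cases, the inversions among the four points increase with $z$. Let $g$
be any other point, so that $g<a$ or $g>s$. The condition that $g$ forms an
inversion with $r$, or with $s$, is the conjunction or the disjunction of the
conditions that it forms one with $a$ and with $e$, and the connective does not
depend on $z$. So $\varphi'$ is order-preserving. For $z=z_0$, the block lies
immediately below $a$ in both cases. As $b\prec_{z_0}a$, we get
$b\prec_{z_0}s\prec_{z_0}r\prec_{z_0}a$.
\end{proof}

\begin{proposition}
\label{prop:witness}
Let $\varphi$ be a representation on a finite chain, let $a<b$, and let
$x,y\in L$.
\begin{enumerate}
\item If $(a,b)\in\varphi(x\vee y)$, then
$(a,b)\in\varphi'(x)\vee\varphi'(y)$ for some extension $\varphi'$.
\item If $(a,b)\notin\varphi(x\wedge y)$, then
$(a,b)\notin\varphi'(x)\wedge\varphi'(y)$ for some extension $\varphi'$.
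\end{enumerate}
In both cases, $\varphi'$ can be obtained by adding finitely many points
between $a$ and $b$, and the conclusion remains true in every extension of
$\varphi'$.
\end{proposition}
\begin{proof}
The conclusion of (1) asserts the existence of a finite sequence from $a$ to
$b$ with steps in $\varphi'(x)\cup\varphi'(y)$, so it survives further
extensions. We prove (1) by induction on the number $k$ of points strictly
between $a$ and $b$. The case $k=0$ is Lemma~\ref{lem:split}. If $k>0$, apply
Lemma~\ref{lem:cross} with $z_0=x\vee y$. There are $k-1$ points strictly
between $s$ and $b$, so the induction hypothesis applies to $(s,b)$. After
that extension, $r$ is still the successor of $a$, so Lemma~\ref{lem:split}
applies to $(a,r)$. In the resulting extension $\varphi'$, the pairs $(a,r)$,
$(r,s)$ and $(s,b)$ all belong to $\varphi'(x)\vee\varphi'(y)$, and hence so
does $(a,b)$.

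Statement (2) is (1) for the representation
$z\mapsto\Delta\setminus\varphi(z)$ of the dual lattice.
\end{proof}

\begin{theorem}
\label{thm:rationals}
Every countable lattice $L$ embeds into $\Pm(\Q)$.
\end{theorem}
\begin{proof}
Starting from a one-point chain, we build representations $\varphi_n$ on finite
chains $E_n$, each extending the previous one. At each step we carry out a task
of one of the following two kinds.
\begin{itemize}
\item Given $x\in L$, append two new points $a<b$ to the right of the chain.
Put them above all the old points in every $\prec_z$, and let $b\prec_z a$ if
and only if $x\leq z$.
\item Given $x,y\in L$ and two points $a<b$ already present, apply each part of
Proposition~\ref{prop:witness} whose hypothesis holds.
\end{itemize}
Each $E_n$ gives rise to countably many tasks, so we can arrange that every
task is eventually carried out. Let $E:=\bigcup_nE_n$ and
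$\varphi(z):=\bigcup_n\varphi_n(z)$. Then $\varphi$ is a representation on $E$
extending each $\varphi_n$. By the tasks of the first kind,
$\varphi(x)\subseteq\varphi(z)$ implies $x\leq z$. By those of the second kind,
$\varphi(x\vee y)\subseteq\varphi(x)\vee\varphi(y)$ and
$\varphi(x)\wedge\varphi(y)\subseteq\varphi(x\wedge y)$. The opposite
inclusions hold since $\varphi$ is order-preserving. So $L$ embeds into
$\Pm(E)$.

By Cantor's theorem, the lexicographic product $E\times\Q$ is isomorphic to
$\Q$. Give its points positive masses, and give $E$ the image measure under the
projection. Lemma~\ref{lem:pullback} then embeds $\Pm(E)$ into $\Pm(\Q)$.
\end{proof}

\section{Embeddings of countable lattices}
\label{sec:embeddings}

It remains to decide which lattices of paths contain $\Pm(\Q)$. Recall that a
chain is \emph{scattered} if it contains no copy of $\Q$, and that the union of
two scattered subsets of a chain is scattered. The two proofs below use the
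classical technique of condensing a chain, see \cite{Rosenstein}.

\begin{proposition}
\label{prop:nonscattered}
If $\nu$ is not scattered, then $\Pm(\Q)$ embeds into $\Lat{\nu}$.
\end{proposition}
\begin{proof}
We first find an increasing map $\kappa$, from a Borel set of full measure onto
a countable chain $A$ that is not scattered, all of whose fibres have positive
measure. If $\nu$ is purely atomic, take the identity of its set of atoms.
Otherwise, let $\nu_c$ be the normalized atomless part of $\nu$, and let $F$ be
its distribution function, which sends $\nu_c$ to $\lambda$. Let $R$ be the
quantile function of a probability measure $\rho$ that is concentrated on
$\I\cap\Q$ and charges every point of this set. The increasing map $R\circ F$
sends $\nu_c$ to $\rho$. It therefore sends $\nu$ to a purely atomic measure,
whose set of atoms $A$ contains $\I\cap\Q$. Let $\kappa$ be the restriction of
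$R\circ F$ to the preimage of $A$.

Identify two points of $A$ when the interval between them is scattered. The
classes are convex and scattered, so there are at least two of them, and no two
are consecutive. Thus the quotient chain $A'$ is dense, and the open interval
$E$ between two of its points is isomorphic to $\Q$. As $E$ is convex in $A'$,
the lattice $\Pm(E)$ is the principal ideal of $\Pm(A')$ consisting of the
clopen relations contained in $E\times E$.

Let $f:\Omega_\nu\to A'$ send $(x,u)$ to the class of $\kappa(x)$, and give
$A'$ the image measure, which charges every point. By
Lemma~\ref{lem:pullback}, $f^*$ embeds $\Pm(A')$ into $\Pm(\Omega_\nu)$. Since
$f$ does not depend on $u$, the relations $f^*S$ are monotone, and so they
belong to $\Lat{\nu}$.
\end{proof}

\begin{proposition}
\label{prop:scattered}
Let $\nu$ be scattered, and let $M$ be a simple lattice that is not
distributive. Then every homomorphism $\psi:M\to\Lat{\nu}$ is constant.
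\end{proposition}
\begin{proof}
Let $A$ be the set of atoms of $\nu$. For a nonempty convex subset $K$ of $A$,
regard $K\times\I$ as a measured chain, with the normalized measure.
Restriction of relations to $K\times\I$ commutes with unions and complements
and, by convexity, with $\otimes$. By \eqref{eq:operations} and
Theorem~\ref{thm:paths}, it is a lattice homomorphism
$\Lat{\nu}\to\Pm(K\times\I)$. Call $K$ \emph{rigid} if the restriction of
$\psi(z)$ to $K\times\I$ does not depend on $z$. Singletons are rigid, because
monotone relations do not meet $D$. Nonempty convex subsets of rigid sets are
rigid.

We claim that if $K$ and $K'$ are rigid, $K<K'$, and $K\cup K'$ is convex, then
$K\cup K'$ is rigid. Let $S,S'$ be the restrictions to $(K\cup K')\times\I$ of
two values of $\psi$. For $a<b<c$ in this chain, one of the pairs $(a,b)$ and
$(b,c)$ lies entirely over $K$ or entirely over $K'$, where $S$ and $S'$ agree.
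So, for almost all such triples, if both pairs are in $S\cup S'$, then both are
in $S$ or both are in $S'$. Hence $S\cup S'$ is closed. The same argument
applied to complements shows that $S\cap S'$ is open. Thus $S\vee S'=S\cup S'$
and $S\wedge S'=S\cap S'$, and the restriction of $\psi$ has a distributive
image. It cannot be injective, so it is constant, as $M$ is simple. This proves
the claim.

Identify two points of $A$ when the closed interval between them is rigid. By
the claim, this is an equivalence relation with convex classes. Each class is
rigid, since $A$ is countable. By the claim again, no two classes are
consecutive. If there were two classes, the quotient would be a nontrivial
dense chain, and $A$ would contain a copy of $\Q$. So $A$ is rigid, that is,
$\psi$ is constant.
\end{proof}

\begin{theorem}
\label{thm:dichotomy}
For a Borel probability measure $\nu$ on $\I$, the following are equivalent:
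\begin{enumerate}
\item $\nu$ is not scattered,
\item every countable lattice embeds into $\Lat{\nu}$,
\item $\mathsf{M}_3$ embeds into $\Lat{\nu}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:rationals} and Proposition~\ref{prop:nonscattered} show that
(1) implies (2), and clearly (2) implies (3). As $\mathsf{M}_3$ is simple and
not distributive, Proposition~\ref{prop:scattered} shows that (3) implies (1).
\end{proof}

Together with Theorem~\ref{thm:paths}, Proposition~\ref{prop:finite} and
Theorem~\ref{thm:universalcube}, this proves the main result stated in the
Introduction.

\begin{corollary}
Every countable lattice is isomorphic to a lattice of permutons. The lattices
$\Lat{\lambda}$ and $\Pm(\Q)$ satisfy no nontrivial lattice identity, and they
embed into no $\Lat{d}$ with $d$ finite.
\end{corollary}
\begin{proof}
A nontrivial identity fails in a finitely generated free lattice, which is
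countable. Both lattices contain $\mathsf{M}_3$, whereas $\Lat{d}$ does not, by
Propositions~\ref{prop:finite} and~\ref{prop:scattered}.
\end{proof}

\begin{remark}
The measure of the set of inversions is a strictly increasing real function on
$\Lat{\nu}$, so the chain $\omega_1$ does not embed into $\Lat{\nu}$. The
cardinality bound in Theorem~\ref{thm:dichotomy} is therefore optimal.
\end{remark}

\end{document}
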